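\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbf E}
\newcommand{\dif}{\,\mathrm d}

\title{Optional Stopping with Bayes Factors: frequentist guarantees without
invariance, with an application to Wald's weight function problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuously monitored Bayes factor controls the Type-I error on average
over the prior on the null hypothesis. Control under \emph{every} null
distribution has so far required special structure, such as a group
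invariance. We show that no such structure is needed. For every null whose
likelihood has compact level sets, every alternative and every $\alpha$, there
is a proper prior on the null under which the probability that the Bayes
factor ever exceeds $1/\alpha$ is at most $\alpha$, under every null
distribution. The prior depends on neither the sample size nor the stopping
rule. The resulting test never rejects later than universal inference, and any
test of level $\epsilon\alpha$ precedes it with probability at most $\epsilon$
under the alternative. For two compact composite hypotheses, the priors can be
chosen so that the worst-case errors of the sequential probability ratio test
obey Wald's inequalities for simple hypotheses. In this setting, that answers
Wald's question of 1947 about the existence of optimum weight functions. We
also give a simulation algorithm for finite nulls, and show that the
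dependence of the prior on $\alpha$ cannot in general be removed.
\end{abstract}

\section{Introduction}
Experimenters look at their data while it accumulates, and what they see
affects when they stop. Tests designed for a fixed sample size lose their
guarantees under such \emph{optional stopping}, and Bayes factors have been
recommended as a remedy at least since Edwards et al.\ (1963). Hendriksen, de
Heide and Gr\"unwald (2021; HHG below) sorted out what this recommendation can
mean. Its frequentist meaning is the following. If we reject $H_0$ as soon as
the Bayes factor exceeds $1/\alpha$, then a false rejection should have
probability at most $\alpha$ under every distribution in $H_0$. For composite
$H_0$, a Bayes factor ordinarily achieves this only on average over the prior.
HHG proved the full guarantee for the case that both hypotheses are invariant
under a group and the nuisance parameter carries the right Haar prior.

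Most testing problems have no such group, and two general substitutes have
been developed. The \emph{reverse information projection} (Gr\"unwald et al.,
2024; Larsson et al., 2025) replaces the null marginal by one that turns the
Bayes factor into an optimal e-variable. It depends on the sample size,
however, and so does not in general allow optional stopping. \emph{Universal
inference} (Wasserman et al., 2020) replaces the null marginal by the
maximized likelihood. This allows optional stopping but wastes evidence: for
pairs of $d$-dimensional exponential families, Hao and Gr\"unwald (2024) find
a loss of $(d/2)\log n+O(1)$ in expected log-evidence. Corenflos (2026) shows
that in some models \emph{every} e-process suffers an unbounded loss relative
to the best fixed-sample e-variables. See Chugg et al.\ (2026) for a recent
comparison of these notions with Bayes factors.

Here we show that, once $\alpha$ is fixed, no substitute is needed. The Bayes
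factor itself, with a suitable fixed and proper prior and with the usual
threshold $1/\alpha$, has the full frequentist guarantee.

\paragraph{Overview}
Section~\ref{sec:simple} proves this for finite sample spaces and finite
nulls, where the argument takes a few lines. Section~\ref{sec:discussion}
explains what the result provides and gives examples.
Section~\ref{sec:general} contains the main result, Theorem~\ref{thm:main},
together with the efficiency of the resulting test and two limits on what can
be achieved. In Section~\ref{sec:several} we choose the priors of several
hypotheses jointly. This gives uniform control of Type-II errors as well, and
leads to Wald's problem. Section~\ref{sec:compute} is about computation. The
longer proofs are in Appendix~\ref{app:proofs}.

\paragraph{Scope and Novelty}
The new results are the existence theorems (Theorems~\ref{thm:main},
\ref{thm:several}, \ref{thm:compete} and~\ref{thm:wald}), their limits
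(Proposition~\ref{prop:levels}) and the guarantee for the algorithm
(Theorem~\ref{thm:algo}). The tool behind them is a fixed-point argument of a
classical kind. For one hypothesis, our Lemma~\ref{lem:fixed} is essentially
the minimax inequality of Fan (1972), or the existence theorem for neutral
measures of Levin (1976). For several hypotheses we use the map of Nash
(1951). The closest statistical precedent we know is due to M\"uller and
Norets (2016), who use a fixed point to find priors under which credible sets
have frequentist coverage, in a non-sequential setting. Sandroni (2003)
obtains randomly chosen forecasts that pass a given test by a related minimax
argument. The efficiency bounds of Proposition~\ref{prop:efficient} are
standard changes of measure. What is new there is that they hold for a test
that is valid under optional stopping for the whole null.

\section{The Simple Case}\label{sec:simple}
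Let the data $X_1,\dots,X_T$ take values in a finite set, and let
$H_0=\{P_\theta:\theta\in\Theta\}$ with $\Theta$ finite. The alternative is
represented by one distribution $Q$, usually a Bayes marginal, which we are
free to choose. Write $p_{\theta,n}$ and $q_n$ for the probabilities that
$P_\theta$ and $Q$ give to the first $n$ outcomes. A prior $\pi$ on $\Theta$
determines the marginal $\bar P_\pi=\sum_\theta\pi(\theta)P_\theta$, with
probabilities $\bar p_{\pi,n}$, and the Bayes factor
$\beta^\pi_n=q_n/\bar p_{\pi,n}$. Fix $\alpha\in(0,1)$ and let
\begin{equation}\label{eq:tau}
\tau_\pi=\inf\{n:\bar p_{\pi,n}<\alpha q_n\},\qquad\inf\emptyset=\infty,
\end{equation}
be the first time at which the Bayes factor is strictly above $1/\alpha$.

\begin{definition}\label{def:robust}
A prior $\pi$ is \emph{$\alpha$-robust} if $P_\theta(\tau_\pi<\infty)\le\alpha$
for all $\theta\in\Theta$.
\end{definition}

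With such a prior, rejecting when $\beta_n^\pi>1/\alpha$ is robust under
optional stopping in the sense of Definition~1 of HHG. It has level $\alpha$
whatever stopping rule is used, including rules unknown to the analyst.

Every prior has this property on average. On $\{\tau_\pi=n\}$ we have
$\bar p_{\pi,n}<\alpha q_n$, and summing over these events gives the
inequality of Ville (1939):
\begin{equation}\label{eq:ville}
\bar P_\pi(\tau_\pi<\infty)=\sum_n\bar P_\pi(\tau_\pi=n)
\le\alpha\sum_nQ(\tau_\pi=n)\le\alpha .
\end{equation}
HHG call this the semi-frequentist guarantee. The key point is that
\eqref{eq:ville} holds for \emph{all} priors, and this forces the full
guarantee to hold for \emph{some} prior.

\begin{proposition}\label{prop:simple}
In the setting above, an $\alpha$-robust prior exists.
\end{proposition}
\begin{proof}
Let $C_\theta=\{\pi:P_\theta(\tau_\pi<\infty)\le\alpha\}$. The inequality in
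\eqref{eq:tau} is strict, so a data sequence that leads to rejection under
$\pi$ also does so under all nearby priors. Hence $C_\theta$ is closed. By
\eqref{eq:ville}, each $\pi$ belongs to $C_\theta$ for some $\theta$ with
$\pi(\theta)>0$. The lemma of Knaster, Kuratowski and Mazurkiewicz (1929)
states that closed subsets of the probability simplex with this covering
property have a common point.
\end{proof}

\section{Discussion: what does a robust prior provide?}\label{sec:discussion}
De Heide and Gr\"unwald (2021) showed that common default priors can behave
badly under optional stopping, and that priors which depend on the stopping
rule are especially problematic. An $\alpha$-robust prior is proper and is
fixed before the experiment, without reference to the stopping rule. The Bayes
factor therefore keeps the first two properties studied by HHG, independence
of the stopping rule and calibration under the marginals. It gains the third,
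in its fully frequentist form. The prior on the alternative remains entirely
at the analyst's disposal.

Nor does the analyst have to give up her own prior $w$ on the null. Let
$0\le\eta<1-\alpha$, let $\nu$ be $\alpha/(1-\eta)$-robust, and put
$\pi=(1-\eta)\nu+\eta w$. Since $\bar p_{\pi,n}\ge(1-\eta)\bar p_{\nu,n}$,
rejecting when $\beta_n^\pi>1/\alpha$ has level $\alpha/(1-\eta)$. Thus every
prior can be repaired by mixing, at a cost that does not depend on the model.

Section~\ref{sec:general} extends Proposition~\ref{prop:simple} to an
unlimited horizon and to every null for which the sets
$\{\theta:p_{\theta,n}\ge c\}$, $c>0$, are compact. Smoothness, finite
dimension, identifiability and independence play no role.

\begin{example}\label{ex:compact}
The condition holds whenever $\Theta$ is compact and the likelihood is
continuous. This covers independence and conditional independence in
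contingency tables, equality of several proportions, and Markov or hidden
Markov chains on finite sets. It also covers nonparametric nulls such as
Gaussian location mixtures with an arbitrary mixing distribution on a bounded
interval.
\end{example}

\begin{example}[Behrens--Fisher]\label{ex:bf}
We observe pairs of independent variables $X_i\sim N(\mu,\sigma^2)$ and
$Y_i\sim N(\mu+\delta\sigma,\lambda^2\sigma^2)$, and $H_0$ states that
$\delta=0$. The location-scale group removes $(\mu,\sigma)$ but not $\lambda$,
so the theorem of HHG does not apply. Give $(\mu,\sigma)$ the right Haar prior
$\dif\mu\dif\sigma/\sigma$ under both hypotheses, and give $(\delta,\lambda)$
any proper prior under the alternative. Ratios of Haar-integrated likelihoods
are likelihood ratios of the maximal invariant (Berger et al., 1998,
Theorem~2.1). For $n\ge2$, the null likelihood of the maximal invariant is
therefore proportional to
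\[
\lambda^{-n}(1+\lambda^{-2})^{-1/2}
\Big(S_x+\frac{S_y}{\lambda^2}+\frac{n(\bar x-\bar y)^2}{1+\lambda^2}\Big)^{-(2n-1)/2},
\]
where $S_x,S_y>0$ are the centred sums of squares. This function of $\lambda$
is continuous and tends to $0$ at both $0$ and $\infty$, so its level sets are
compact. Theorem~\ref{thm:main}, applied to the filtration of invariant
events, gives a proper prior on $\lambda$ for which the Bayes factor test,
monitored from $n=2$ onwards, has level $\alpha$ for all $(\mu,\sigma,\lambda)$.
\end{example}

\section{The General Case}\label{sec:general}
Let $(\F_n)_{n\ge m}$ be a filtration on $\Omega$ that generates $\F$. It may
be the filtration of the data or a coarser one, and $m$ is the first time at
which we look. For each $n$, let $\rho_n$ be a $\sigma$-finite measure on
$\F_n$. The null is $H_0=\{P_\theta:\theta\in\Theta\}$ with $\Theta$ a Polish
space. We assume that on $\F_n$ each $P_\theta$ has a finite $\rho_n$-density
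$p_{\theta,n}(\omega)$, jointly measurable in $(\theta,\omega)$. The
alternative $Q$ is any probability measure with $\rho_n$-densities $q_n$. For
a prior $\pi$, put $\bar p_{\pi,n}=\int p_{\theta,n}\,\pi(\mathrm d\theta)$.
The definitions of $\bar P_\pi$, $\beta_n^\pi$, $\tau_\pi$ and
$\alpha$-robustness carry over, and so does \eqref{eq:ville} with its proof.

\paragraph{Condition L} For every $n\ge m$ and $\rho_n$-almost every $\omega$,
the sets $\{\theta\in\Theta:p_{\theta,n}(\omega)\ge c\}$ are compact for all
$c>0$.

\subsection{Frequentist optional stopping, general case}
We need two lemmas. Spaces of probability measures always carry the weak
topology, in which the probability measures on a compact metric space form a
compact metrizable space.

\begin{lemma}\label{lem:open}
Let $P$ be a probability measure and let $E(\pi)$ be events indexed by a
metric space. If $\{\pi:\omega\in E(\pi)\}$ is open for $P$-almost every
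$\omega$, then $\pi\mapsto P(E(\pi))$ is lower semicontinuous.
\end{lemma}
\begin{proof}
If $\pi_j\to\pi$, then $\mathbf 1_{E(\pi)}\le\liminf_j\mathbf 1_{E(\pi_j)}$
almost surely. Now apply Fatou's lemma.
\end{proof}

The second lemma passes from average risks to worst-case risks. We state it
for several hypotheses, as needed in Section~\ref{sec:several}.

\begin{lemma}\label{lem:fixed}
Let $\K$ be a finite set. For $k\in\K$, let $\Theta_k$ be a nonempty subset of
a compact metric space $\bar\Theta_k$. Let $\M$ be the space of vectors
$\pi=(\pi_k)_{k\in\K}$, with $\pi_k$ a probability measure on $\bar\Theta_k$.
For each $k$ and $\theta\in\Theta_k$, let $r_k(\theta,\cdot):\M\to[0,\infty]$
be lower semicontinuous. Let $D\subset[0,\infty)^{\K}$ be compact and such
that $d\in D$ and $0\le d'\le d$ imply $d'\in D$. Suppose that
\begin{equation}\label{eq:average}
\Big(\sum_{\theta:\,\pi_k(\theta)>0}\pi_k(\theta)\,r_k(\theta,\pi)\Big)_{k\in\K}\in D
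\end{equation}
whenever each $\pi_k$ is supported on a finite subset of $\Theta_k$. Then
there is a $\pi\in\M$ with
\[
\Big(\sup_{\theta\in\Theta_k}r_k(\theta,\pi)\Big)_{k\in\K}\in D.
\]
\end{lemma}
The proof is in Appendix~\ref{app:proofs}.

\begin{theorem}[Robust priors exist]\label{thm:main}
Assume Condition~L. For every alternative $Q$ and every $\alpha\in(0,1)$,
there is a probability measure $\pi$ on $\Theta$ such that
\[
P_\theta\big(\exists n\ge m:\ \bar p_{\pi,n}<\alpha q_n\big)\le\alpha
\qquad\text{for all }\theta\in\Theta .
\]
\end{theorem}
\begin{proof}
Being Polish, $\Theta$ is homeomorphic to a Borel subset of a compact metric
space $\bar\Theta$. Put $p_{\theta,n}=0$ for
$\theta\in\bar\Theta\setminus\Theta$, and define $\bar p_{\pi,n}$ and
$\tau_\pi$ as before for every probability measure $\pi$ on $\bar\Theta$.
Discard the exceptional sets of Condition~L, whose union is null under every
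$P_\theta$.

For each remaining $\omega$ and each $n$, the function
$\theta\mapsto p_{\theta,n}(\omega)$ has closed upper level sets in
$\bar\Theta$. It is thus upper semicontinuous and, being finite on a compact
space, bounded. By the portmanteau theorem,
$\pi\mapsto\bar p_{\pi,n}(\omega)$ is upper semicontinuous. Therefore
\[
\{\pi:\tau_\pi(\omega)<\infty\}=\bigcup_{n\ge m}
\{\pi:\bar p_{\pi,n}(\omega)<\alpha q_n(\omega)\}
\]
is open. By Lemma~\ref{lem:open}, $r(\theta,\pi)=P_\theta(\tau_\pi<\infty)$ is
lower semicontinuous in $\pi$ for each $\theta\in\Theta$. By \eqref{eq:ville},
hypothesis \eqref{eq:average} holds with $|\K|=1$ and $D=[0,\alpha]$.
Lemma~\ref{lem:fixed} gives a probability measure $\pi^*$ on $\bar\Theta$ with
$r(\theta,\pi^*)\le\alpha$ for all $\theta\in\Theta$.

Finally, move the mass $\pi^*(\bar\Theta\setminus\Theta)$ to an arbitrary
point of $\Theta$. This gives a probability measure $\pi$ on $\Theta$ with
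$\bar p_{\pi,n}\ge\bar p_{\pi^*,n}$ for all $n$. Hence
$\tau_\pi\ge\tau_{\pi^*}$, and $\pi$ is $\alpha$-robust.
\end{proof}

\subsection{Efficiency}
A test can be made valid by making it reluctant to reject. That has not
happened here, as the following bounds show. We identify a sequential test
with the time $\sigma$ at which it rejects, with $\sigma=\infty$ if it never
does. Independent randomization is allowed.

\begin{proposition}\label{prop:efficient}
Let $\pi$ be the prior of Theorem~\ref{thm:main}, or any other prior on
$\Theta$.
\begin{enumerate}
\item[(a)] On every data sequence, $\tau_\pi$ is at most the rejection time
$\inf\{n:\sup_\theta p_{\theta,n}<\alpha q_n\}$ of universal inference.
\item[(b)] If $\sup_\theta P_\theta(\sigma<\infty)\le\epsilon\alpha$, then
$Q(\sigma<\tau_\pi)\le\epsilon$.
\item[(c)] Let $\sigma$ be a finite stopping time, and let $S\ge0$ be
$\F_\sigma$-measurable with $\sup_\theta\E_\theta[S]\le1$. Then
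$\E_Q[S/\beta^\pi_\sigma]\le1$, and so $\E_Q[\log(S/\beta^\pi_\sigma)]\le0$.
\item[(d)] $\sup_\theta P_\theta(\tau_\pi<\infty)\ge
\E_Q[\mathbf 1_{\{\tau_\pi<\infty\}}/\beta^\pi_{\tau_\pi}]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) holds because $\bar p_{\pi,n}\le\sup_\theta p_{\theta,n}$. For (b),
on $\{\sigma=n<\tau_\pi\}$ we have $\alpha q_n\le\bar p_{\pi,n}$. Integrating
and summing over $n$ gives
$\alpha Q(\sigma<\tau_\pi)\le\bar P_\pi(\sigma<\infty)\le\epsilon\alpha$. For
(c),
\[
\E_Q[S/\beta^\pi_\sigma]=\sum_n\int_{\{\sigma=n,\,q_n>0\}}S\,\bar p_{\pi,n}\dif\rho_n
\le\int\E_\theta[S]\,\pi(\mathrm d\theta)\le1,
\]
and the second claim follows by Jensen's inequality. In (d), the right-hand
side equals $\bar P_\pi(\tau_\pi<\infty)$, because $q_n>0$ on
$\{\tau_\pi=n\}$.
\end{proof}

Part (b) includes fixed-sample tests. If some test of level $\epsilon\alpha$
has power $1-b$ at sample size $n$, then $Q(\tau_\pi\le n)\ge1-b-\epsilon$.
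One test of level $\alpha$ achieves this for all $n$ and $\epsilon$ at once,
with no term that grows with $n$ or with the complexity of the null. By (c),
the Bayes factor is at least as large, in expected logarithm, as the
growth-optimal e-variable at every sample size. By (d), if the test has power
one, then it falls short of spending its whole error budget only through the
overshoot of $\beta^\pi_{\tau_\pi}$ over $1/\alpha$.

\subsection{Two limits}
Theorem~\ref{thm:main} fails if Condition~L is simply dropped.

\begin{example}\label{ex:open}
Let the data be i.i.d.\ $N(\theta,1)$, let $\Theta=(0,\infty)$, and let $Q$
correspond to $\theta=0$. For any prior $\pi$ on $\Theta$, the limit of the
sample mean shows that $\bar P_\pi$ and $Q$ are mutually singular. Hence
$\bar p_{\pi,n}/q_n\to0$ $Q$-almost surely, and $Q(\tau_\pi\le T)\to1$ as
$T\to\infty$. Since $P_\theta(\tau_\pi\le T)\to Q(\tau_\pi\le T)$ as
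$\theta\downarrow0$, the worst-case Type-I error is $1$.
\end{example}

The second limit concerns the level. The right Haar prior works for all
$\alpha$ at once, whereas our prior depends on $\alpha$. A single prior can
serve all levels at the cost of a slowly growing factor, and in general no
bounded factor suffices. The summability condition below is of the kind
familiar from the calibration of running maxima (Shafer et al., 2011).

\begin{proposition}\label{prop:levels}
For positive numbers $w_1,w_2,\dots$, consider the property
\begin{equation}\label{eq:levels}
P_\theta\big(\exists n:\ \bar p_{\pi,n}<2^{-j}q_n\big)\le2^{-j}/w_j
\qquad\text{for all }\theta\in\Theta\text{ and }j\ge1.
\end{equation}
\begin{enumerate}
\item[(a)] If Condition~L holds and $\sum_jw_j\le1$, then some prior satisfies
\eqref{eq:levels}.
\item[(b)] There is a problem with compact $\Theta$ and continuous likelihood
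in which no proper prior satisfies \eqref{eq:levels} if $\sum_jw_j>10$.
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:proofs}.

\section{Optional stopping with several composite hypotheses}\label{sec:several}
So far only the null has been protected. We now consider finitely many
hypotheses $H_k=\{P_\theta:\theta\in\Theta_k\}$, $k\in\K$, with densities as
in Section~\ref{sec:general}, and choose all their priors jointly. Throughout
this section we assume the following.

\paragraph{Condition C} Each $\Theta_k$ is a compact metric space. For every
$n$ and $\rho_n$-almost every $\omega$, the function
$\theta\mapsto p_{\theta,n}(\omega)$ is continuous and strictly positive on
each $\Theta_k$.

\medskip
For a vector $\pi=(\pi_k)$ of priors, write $\bar P_k$ for the marginals and
$\bar p_{k,n}$ for their densities. For almost every $\omega$, these densities
are positive and continuous in $\pi$. Consider an event that is a countable
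union of events, each described by finitely many strict inequalities between
continuous functions of these densities. By Lemma~\ref{lem:open}, its
probability is lower semicontinuous in $\pi$. All events to which we apply
Lemma~\ref{lem:fixed} below are of this type.

\subsection{Errors of both kinds}
\begin{theorem}\label{thm:several}
For each $k\in\K$, let $\alpha_k\in(0,1)$ and let $(v_{kl})_{l\in\K}$ be a
probability vector. There are priors $(\pi_k)_{k\in\K}$ such that, for all $k$
and all $\theta\in\Theta_k$,
\[
P_\theta\Big(\exists n\ge m:\ \bar p_{k,n}<\alpha_k\sum_lv_{kl}\,\bar p_{l,n}\Big)\le\alpha_k .
\]
\end{theorem}
\begin{proof}
Let $r_k(\theta,\pi)$ be the left-hand side. Its $\pi_k$-average is at most
$\alpha_k$, by \eqref{eq:ville} with $Q=\sum_lv_{kl}\bar P_l$. Apply
Lemma~\ref{lem:fixed} with $D=\prod_k[0,\alpha_k]$.
\end{proof}

Take $\K=\{0,1\}$ and $v_{01}=v_{10}=1$, and write
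$\beta_n=\bar p_{1,n}/\bar p_{0,n}$. Then one Bayes factor protects both
hypotheses. It ever exceeds $1/\alpha_0$ with probability at most $\alpha_0$
at each point of $H_0$, and it ever falls below $\alpha_1$ with probability at
most $\alpha_1$ at each point of $H_1$. For model selection, let $v_{kl}$ be
the prior probability of model $l$ and let all $\alpha_k$ equal $\alpha$.
Then, at every parameter value in every model, the posterior probability of
the true model stays at or above $\alpha$ times its prior probability at all
times, with probability at least $1-\alpha$.

Proposition~\ref{prop:efficient}(b) holds on average over the prior on the
alternative. Against any one given competitor, it can be made to hold at each
point of the alternative.

\begin{theorem}\label{thm:compete}
Let $\K=\{0,1\}$, let $\alpha\in(0,1)$, and let $\sigma$ be a sequential test
with $\sup_{\theta\in\Theta_0}P_\theta(\sigma<\infty)\le\epsilon\alpha$. For
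every $c>1$ there are priors $\pi_0,\pi_1$ such that
$\tau=\inf\{n:\beta_n>1/\alpha\}$ satisfies
\[
\sup_{\theta\in\Theta_0}P_\theta(\tau<\infty)\le\alpha
\qquad\text{and}\qquad
\sup_{\theta\in\Theta_1}P_\theta(\sigma<\tau)\le c\,\epsilon .
\]
\end{theorem}
\begin{proof}
Put $r_0(\theta,\pi)=P_\theta(\tau<\infty)$ and
$r_1(\theta,\pi)=P_\theta(\sigma<\infty,\ \beta_\sigma<c/\alpha)$. The
$\pi_0$-average of $r_0$ is at most $\alpha$. The $\pi_1$-average of $r_1$ is
at most $(c/\alpha)\bar P_0(\sigma<\infty)\le c\epsilon$. Apply
Lemma~\ref{lem:fixed} with $D=[0,\alpha]\times[0,c\epsilon]$, and note that
$\sigma<\tau$ implies $\beta_\sigma\le1/\alpha<c/\alpha$.
\end{proof}

\subsection{Wald's weight functions}
Wald (1947, Section~4.2) extended his sequential probability ratio test to
composite hypotheses by means of weight functions, that is, priors. One
samples while $B<\beta_n<A$, where $0<B<1<A$, and then rejects $H_0$ at the
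upper boundary or accepts it at the lower one. He called a pair of weight
functions \emph{optimum} if, with the overshoot neglected, it minimizes both
maximal error probabilities simultaneously. He found such pairs in special
cases, including the $t$-test, and left their general existence open. We do
not know of a later general answer.

To deal with ties, let $U\ge0$ be a random variable independent of the data.
We sample while $Be^{-U}<\beta_n<Ae^U$. On stopping, we reject $H_0$ if
$\beta_n>Ae^U$ and accept it if $\beta_n<Be^{-U}$, and in case of equality we
make no decision. One may take $U=0$. If $U$ has a continuous distribution,
however close to $0$, then equality has probability zero. Put
\[
a=\sup_{\theta\in\Theta_0}P_\theta(\text{reject }H_0),\qquad
b=\sup_{\theta\in\Theta_1}P_\theta(\text{accept }H_0).
\]

\begin{theorem}[Wald's inequalities for composite hypotheses]\label{thm:wald}
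For all $0<B<1<A$ and every $U$ as above, there are priors $\pi_0,\pi_1$ for
which
\begin{equation}\label{eq:wald}
a\le\frac{1-b}{A}\qquad\text{and}\qquad b\le B(1-a).
\end{equation}
More generally, given $\eta\in[0,1)$ and priors $w_0,w_1$, there are priors of
the form $\pi_k=(1-\eta)\nu_k+\eta w_k$ for which $Aa+b$ and $a+b/B$ are both
at most $1/(1-\eta)$.
\end{theorem}
\begin{proof}
The first claim is the case $\eta=0$ of the second. Given $\nu=(\nu_0,\nu_1)$,
run the test with $\pi_k=(1-\eta)\nu_k+\eta w_k$. Let $r_0(\theta,\nu)$ be the
$P_\theta$-probability of rejecting, and $r_1(\theta,\nu)$ that of accepting.
Both are lower semicontinuous in $\nu$. Put $\bar a=\bar P_0(\text{reject})$
and $\bar b=\bar P_1(\text{accept})$. At rejection we have
$\bar p_{1,n}>A\bar p_{0,n}$, and at acceptance $\bar p_{1,n}<B\bar p_{0,n}$.
Integrating and summing over $n$ gives
\[
A\bar a\le\bar P_1(\text{reject})\le1-\bar b,\qquad
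\bar b\le B\,\bar P_0(\text{accept})\le B(1-\bar a).
\]
The $\nu_0$-average of $r_0$ is at most $\bar a/(1-\eta)$, and the
$\nu_1$-average of $r_1$ is at most $\bar b/(1-\eta)$. So
Lemma~\ref{lem:fixed} applies with
\[
D=\{(x,y)\in[0,\infty)^2:\ Ax+y\le1/(1-\eta),\ \ x+y/B\le1/(1-\eta)\}.\qedhere
\]
\end{proof}

The inequalities \eqref{eq:wald} are exact, and they are the ones Wald proved
for two simple hypotheses. To see that they answer his question, adopt his
idealization, in which the test terminates and the overshoot is neglected. The
average errors of \emph{every} pair of priors then equal
\[
a^*=\frac{1-B}{A-B},\qquad b^*=\frac{B(A-1)}{A-B},
\]
so every pair has $a\ge a^*$ and $b\ge b^*$. Since $Aa^*+b^*=1$, the pair in
\eqref{eq:wald} has $a=a^*$ and $b=b^*$. It is therefore optimum.

Theorem~\ref{thm:wald} does not itself assert termination at each $\theta$.
The version with $\eta>0$ supplies it under the usual consistency conditions.
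Indeed, $\beta_n\le\sup_{\theta'\in\Theta_1}p_{\theta',n}/(\eta\,\bar p_{w_0,n})$,
so the test terminates under $\theta\in\Theta_0$ whenever this ratio tends to
$0$ almost surely. The same holds with the hypotheses interchanged.

\section{Computing the prior}\label{sec:compute}
The proofs above are not constructive. We now show that the guarantee of
Theorem~\ref{thm:main} can be reached by simulation, if the prior is allowed
to be random. Let $\Theta$ have $J\ge2$ elements. Fix a horizon $T$, and set
$\tau_\pi=\infty$ if there is no rejection by time $T$. (One may take
$T=\infty$ if the simulations below terminate anyway.)

Let $\pi^+$ be the posterior on $\Theta$ at time $\tau_\pi$, with $\pi^+=\pi$
if $\tau_\pi=\infty$ or if the posterior is undefined. Suppose that
$\pi(\theta)>0$. On $\{\tau_\pi=n,\ p_{\theta,n}>0\}$ we have
$p_{\theta,n}=\bar p_{\pi,n}\,\pi^+(\theta)/\pi(\theta)
\le\alpha q_n\,\pi^+(\theta)/\pi(\theta)$. Integrating and summing over $n$
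gives
\begin{equation}\label{eq:posterior}
P_\theta(\tau_\pi<\infty)\le\alpha\,\frac{\E_Q[\pi^+(\theta)]}{\pi(\theta)} .
\end{equation}
So a prior with full support is $\alpha$-robust if it equals the posterior
that the \emph{alternative} expects at the moment of rejection. This is a
self-consistent version of the expected-posterior priors of P\'erez and Berger
(2002). It suggests repeatedly moving the prior towards a simulated posterior.
Updates of this form appear in Newton (2002) and Orseau et al.\ (2017), and
the potential argument in our proof is the usual one in online learning.

Let $u$ be uniform on $\Theta$ and let $0<\epsilon\le1/5$. Put
$\eta=\epsilon^2/J$, $N=\lceil\epsilon^{-3}J\log J\rceil$ and $\pi_1=u$. For
$t=1,\dots,N$, simulate a fresh sequence from $Q$ up to time
$\min(\tau_{\pi_t},T)$, compute $\pi_t^+$, and set
\begin{equation}\label{eq:update}
\pi_{t+1}=(1-\eta)\pi_t+\eta\big((1-\epsilon)\pi_t^++\epsilon u\big).
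\end{equation}
Finally, draw $\hat\pi$ uniformly from the list $\pi_1,\dots,\pi_N$.

\begin{theorem}\label{thm:algo}
For every $\theta\in\Theta$, the Bayes factor test with prior $\hat\pi$,
applied to data independent of the simulation, has Type-I error at most
$(1+4\epsilon)\alpha$ under optional stopping. The probability refers to both
the data and the simulation.
\end{theorem}
The proof is in Appendix~\ref{app:proofs}.

The number of simulated sequences depends on neither $\alpha$ nor $T$, and
Proposition~\ref{prop:efficient} holds for whichever prior is drawn. For an
infinite null, suppose that on $\F_T$ every $P_\theta$ is within total
variation distance $\epsilon\alpha$ of a mixture of $J$ selected null
distributions. Running the algorithm on those $J$ distributions then gives
level $(1+5\epsilon)\alpha$ for the whole null.

\section{Concluding Remarks}
Group invariance is not needed for a Bayes factor to handle optional stopping
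in the frequentist sense. Under a compactness condition on the likelihood, the
guarantee that all priors give on average is given by some prior at every
parameter value. Three remarks delimit this result.

First, invariance still gives more. The right Haar prior is explicit, it
serves all levels at once, and it yields strong calibration in the sense of
HHG. We claim none of these properties for a robust prior. In particular, our
Bayes factor need not be an e-process, which is why
Proposition~\ref{prop:efficient}(c) is consistent with the lower bounds of
Corenflos (2026).

Secondly, a robust prior depends on the alternative and on the sampling model.
It protects against every stopping rule, but not against an arbitrary change
in, say, the allocation of subjects to groups.

Thirdly, we have not shown that a deterministic robust prior can be computed
efficiently, and Condition~L excludes undominated nulls and likelihoods that
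stay unbounded. These cases remain open.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
J.~O. Berger, L.~R. Pericchi and J.~A. Varshavsky (1998). Bayes factors and
marginal distributions in invariant situations. \emph{Sankhy\=a A} 60, 307--321.

B. Chugg, A. Ramdas and P. Gr\"unwald (2026). E-values as statistical
evidence: a comparison to Bayes factors, likelihoods, and p-values.
arXiv:2603.24421.

A. Corenflos (2026). An iterated-logarithm price of anytime validity for
log-optimal e-processes. arXiv:2611.11874.

W. Edwards, H. Lindman and L.~J. Savage (1963). Bayesian statistical inference
for psychological research. \emph{Psychological Review} 70, 193--242.

K. Fan (1972). A minimax inequality and applications. In \emph{Inequalities
III}, 103--113. Academic Press.

P. Gr\"unwald, R. de Heide and W. Koolen (2024). Safe testing. \emph{Journal
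of the Royal Statistical Society B} 86, 1091--1128.

Y. Hao and P. Gr\"unwald (2024). E-values for exponential families: the
general case. arXiv:2409.11134.

R. de Heide and P. Gr\"unwald (2021). Why optional stopping can be a problem
for Bayesians. \emph{Psychonomic Bulletin \& Review} 28, 795--812.

A. Hendriksen, R. de Heide and P. Gr\"unwald (2021). Optional stopping with
Bayes factors: a categorization and extension of folklore results, with an
application to invariant situations. \emph{Bayesian Analysis} 16, 961--989.
arXiv:1807.09077.

B. Knaster, C. Kuratowski and S. Mazurkiewicz (1929). Ein Beweis des
Fixpunktsatzes f\"ur $n$-dimensionale Simplexe. \emph{Fundamenta Mathematicae}
14, 132--137.

M. Larsson, A. Ramdas and J. Ruf (2025). The numeraire e-variable and reverse
information projection. \emph{Annals of Statistics} 53.

L.~A. Levin (1976). Uniform tests of randomness. \emph{Soviet Mathematics
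Doklady} 17, 337--340.

U.~K. M\"uller and A. Norets (2016). Coverage inducing priors in nonstandard
inference problems. \emph{Journal of the American Statistical Association}
111, 1233--1241.

J. Nash (1951). Non-cooperative games. \emph{Annals of Mathematics} 54,
286--295.

M.~A. Newton (2002). On a nonparametric recursive estimator of the mixing
distribution. \emph{Sankhy\=a A} 64, 306--322.

L. Orseau, T. Lattimore and S. Legg (2017). Soft-Bayes: Prod for mixtures of
experts with log-loss. In \emph{Algorithmic Learning Theory}.

J.~M. P\'erez and J.~O. Berger (2002). Expected-posterior prior distributions
for model selection. \emph{Biometrika} 89, 491--512.

A. Sandroni (2003). The reproducible properties of correct forecasts.
\emph{International Journal of Game Theory} 32, 151--159.

G. Shafer, A. Shen, N. Vereshchagin and V. Vovk (2011). Test martingales,
Bayes factors and p-values. \emph{Statistical Science} 26, 84--101.

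J. Ville (1939). \emph{\'Etude critique de la notion de collectif}.
Gauthier-Villars.

A. Wald (1947). \emph{Sequential Analysis}. Wiley.

L. Wasserman, A. Ramdas and S. Balakrishnan (2020). Universal inference.
\emph{Proceedings of the National Academy of Sciences} 117, 16880--16890.
\par\endgroup

\appendix
\section{Proofs Omitted from the Main Text}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
A \emph{selection} consists of, for each $k\in\K$, a point
$\theta_k\in\Theta_k$ and a continuous function $f_k:\M\to[0,\infty)$ with
$f_k\le r_k(\theta_k,\cdot)$. To a selection we associate the closed set
\[
C=\{\pi\in\M:(f_k(\pi))_{k\in\K}\in D\}.
\]
We first show that finitely many such sets always have a common point.

Given finitely many selections, let $F_k\subset\Theta_k$ be the finite set of
points that occur in position $k$. For $\theta\in F_k$, let $f_{k,\theta}$ be
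the maximum of the functions that occur with $\theta$ in position $k$. It is
continuous and at most $r_k(\theta,\cdot)$. Let $\Delta\subset\M$ be the set
of $\pi$ for which each $\pi_k$ is supported on $F_k$. This is a product of
finite-dimensional simplices. On $\Delta$, define
\[
\bar f_k=\sum_{\theta\in F_k}\pi_k(\theta)f_{k,\theta}(\pi),\qquad
g_{k,\theta}=\max\{f_{k,\theta}(\pi)-\bar f_k,\,0\},\qquad
G_k=\sum_{\theta\in F_k}g_{k,\theta}.
\]
The map that replaces each $\pi_k(\theta)$ by
$(\pi_k(\theta)+g_{k,\theta})/(1+G_k)$ is continuous from $\Delta$ to itself.
By Brouwer's theorem it has a fixed point $\pi$, and there
$g_{k,\theta}=G_k\pi_k(\theta)$ for all $k$ and $\theta$. If $G_k>0$, then
$f_{k,\theta}(\pi)>\bar f_k$ for every $\theta$ in the support of $\pi_k$.
This is impossible, because $\bar f_k$ is the average of these numbers. Hence
$G_k=0$ for all $k$, and so for all $\theta\in F_k$,
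\[
f_{k,\theta}(\pi)\le\bar f_k\le
\sum_{\theta':\,\pi_k(\theta')>0}\pi_k(\theta')\,r_k(\theta',\pi).
\]
By \eqref{eq:average} and the downward closure of $D$, this $\pi$ lies in the
set $C$ of each of the given selections.

Since $\M$ is compact, some $\pi$ lies in the sets $C$ of \emph{all}
selections. A nonnegative lower semicontinuous function on a metric space is
the supremum of its nonnegative continuous minorants. The coordinates of a
selection can be chosen independently of each other, so there is a sequence of
selections along which $f_k(\pi)\to\sup_{\theta\in\Theta_k}r_k(\theta,\pi)$
for every $k$. The vectors $(f_k(\pi))_k$ lie in the compact set $D$, and
hence so does their limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levels}]
(a) Repeat the proof of Theorem~\ref{thm:main} with $D=[0,1]$ and
\[
r(\theta,\pi)=\sum_{j\ge1}w_j2^j\,
P_\theta\big(\exists n:\bar p_{\pi,n}<2^{-j}q_n\big).
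\]
This is a sum of nonnegative lower semicontinuous functions of $\pi$, and is
therefore lower semicontinuous. By \eqref{eq:ville}, its $\pi$-average is at
most $\sum_jw_j\le1$. Moving mass from $\bar\Theta\setminus\Theta$ into
$\Theta$ can only decrease it. We obtain a prior with $r(\theta,\pi)\le1$ for
all $\theta$, and bounding each term by $1$ gives \eqref{eq:levels}.

(b) Let the data be binary, let $m=1$, and let $Q$ produce only zeros. Let
$\Theta=\{1,2,\dots\}\cup\{\infty\}$. For finite $i$, the distribution $P_i$
produces $i$ zeros followed by only ones with probability $2^{-i}$, and only
ones otherwise. The distribution $P_\infty$ produces only ones. Then $\Theta$
is compact and the likelihood is continuous. After $i$ initial zeros we have
$q_i=1$ and
\[
\bar p_{\pi,i}=s_i:=\sum_{i\le l<\infty}\pi(l)2^{-l}.
\]

Suppose that $\pi$ satisfies \eqref{eq:levels}. The indices $j$ with
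$2^jw_j\le2$ contribute at most $2$ to $\sum_jw_j$. For every other $j$, let
$i(j)\ge1$ be the largest integer $i$ with $2^i<2^jw_j$, so that
$w_j\le2^{i(j)+1-j}$. If $s_{i(j)}<2^{-j}$, then the event in
\eqref{eq:levels} has $P_{i(j)}$-probability at least
$2^{-i(j)}>2^{-j}/w_j$, a contradiction. Hence $2^{-j}\le s_{i(j)}$. Summing a
geometric series gives $\sum_{j:\,i(j)=i}2^{-j}\le2s_i$, and therefore
\[
\sum_jw_j\le2+4\sum_{i\ge1}2^is_i
=2+4\sum_{l<\infty}\pi(l)\sum_{i=1}^l2^{i-l}\le10.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Fix $\theta$ and put $g_t=\pi_t^+(\theta)/\pi_t(\theta)$. Induction on
\eqref{eq:update} gives $\pi_t(\theta)\ge\epsilon/J$ for all $t$. Hence
$g_t\le J/\epsilon$, and $y_t:=\eta(1-\epsilon)g_t$ lies in $[0,\epsilon]$.
Again by \eqref{eq:update},
\[
\frac{\pi_{t+1}(\theta)}{\pi_t(\theta)}\ge1-\eta+y_t\ge(1-\eta)(1+y_t).
\]
We have $\log(1+y_t)\ge(1-\epsilon/2)y_t$ and
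$\log(1-\eta)\ge-\eta/(1-\eta)$. Since $\pi_{N+1}(\theta)/\pi_1(\theta)\le J$,
summing logarithms over $t$ gives, for every outcome of the simulation,
\[
\log J\ge-\frac{N\eta}{1-\eta}+\eta(1-\epsilon)(1-\epsilon/2)\sum_{t=1}^Ng_t .
\]
The choice of $N$ gives $\log J/(\eta N)\le\epsilon$, and
$\eta\le\epsilon^2/2$ gives $1/(1-\eta)\le1+\epsilon^2$. Thus, for
$\epsilon\le1/5$,
\[
\frac1N\sum_{t=1}^Ng_t\le\frac{1+\epsilon+\epsilon^2}{1-3\epsilon/2}\le1+4\epsilon .
\]
The sequence simulated in round $t$ is independent of $\pi_t$, so
\eqref{eq:posterior} gives
$P_\theta(\tau_{\pi_t}<\infty)\le\alpha\,\E[g_t\mid\pi_t]$. Taking
expectations over the simulation and averaging over $t$, we conclude that
\[
\E\big[P_\theta(\tau_{\hat\pi}<\infty)\big]
\le\alpha\,\E\Big[\frac1N\sum_{t=1}^Ng_t\Big]\le(1+4\epsilon)\alpha.\qedhere
\]
\end{proof}

\end{document}
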